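\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\uu{\mathbf{u}}
\def\CC{\mathsf{C}}
\def\DD{\mathsf{D}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem*{hypW}{Assumption W}
\newtheorem*{hypP}{Assumption P}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Almost everywhere convergence, and its failure, in an individual-based model of niche construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the model of Champagnat, Fritsch, Marquet, Qui\~ninao, Videla and Zalduendo, in which $d$ competing species with carrying capacity $K$ modify their environment on the timescale $\log K$. Under three structural assumptions on the fitnesses, these authors proved that the logarithmic population sizes have a deterministic limit outside a meager set of initial conditions. We replace the three assumptions by a single weaker inequality, which allows cyclic dominance and degenerate fitnesses, and we show that the exceptional set is Lebesgue-null as well as meager. Under the original assumptions it has Hausdorff codimension at least one, which is optimal. We also treat coexisting species with symmetrizable positive definite competition. Finally, we show that some structural assumption is needed: in a three-species model where invasion implies fixation, there is no deterministic limit on an open set of initial conditions. The proofs rest on a limit equation which holds for all initial conditions and all times.
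\end{abstract}

\tableofcontents

\section{Introduction}

Living organisms alter their environment, and these alterations feed back on selection~\cite{OLF}. When the alteration is slow, a species may stay rare for a long time and take over once conditions have become favorable, or it may die out first. Champagnat, Fritsch, Marquet, Qui\~ninao, Videla and Zalduendo~\cite{source} recently described this mechanism by a competitive birth-death process with carrying capacity $K$, coupled to an environment moving at speed $1/\log K$. They write the population sizes at time $t\log K$ as $K^{\beta_i(t)}$. Their main result~\cite[Thm.~2.1]{source} is that the exponents $\beta_i$ and the environment converge, for all times, to a piecewise smooth trajectory with one dominant species at a time.

This scaling goes back to~\cite{DM} and was developed in~\cite{BCS,CMT,CKS}. The usual proofs proceed from one invasion to the next. They stop at degenerate events, such as simultaneous invasions, and when invasion times accumulate. Costa, Czuppon and Forien~\cite{CCF} go past an accumulation point in a particular predator-prey model. In~\cite{source}, accumulation is ruled out by forbidding cycles of invasions and common zeros of the two fitnesses of a pair of species. Coexistence is also forbidden. Degenerate events are then shown to occur only for a meager set of initial conditions. Since a meager set can have full measure, this says nothing about an initial condition drawn from a density.

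One would like to know whether a deterministic limit exists for Lebesgue-almost every initial condition, with no structural assumption at all. We show that the answer is negative in general (Theorem~\ref{thm:counter}), and positive in two opposite regimes. The first is a regime of competitive exclusion, defined by one inequality on the fitnesses, which strictly contains the setting of~\cite{source} (Theorem~\ref{thm:main}). In the setting of~\cite{source} itself, we obtain the optimal bound on the dimension of the exceptional set. The second is a regime of stable coexistence, where the result holds for almost every speed of the environment (Theorem~\ref{thm:coex}). In the counterexample, the environment first stabilizes an equilibrium, which erases the initial condition, and then destabilizes it, which amplifies the demographic noise.

We first show that all limit points solve a reflection problem, and then study its uniqueness. Several ingredients are borrowed. Averaging through occupation measures is due to Kurtz~\cite{Kurtz}. Constrained equations for logarithmic densities are familiar from the Hamilton-Jacobi approach~\cite{PB,CJ}, and a limit dynamics of a similar kind appears in the physics literature on large Lotka-Volterra systems~\cite{AB}. Our volume estimate follows Alexander's argument for hard spheres~\cite{Alexander}; Clark and Bloch~\cite{CB} relate invariant volumes to the accumulation of events in hybrid systems. The counterexample combines the cyclic model of May and Leonard~\cite{ML} with a noisy passage through a bifurcation, in the spirit of~\cite{BG}, and a coupling of the type used in~\cite{BLX,BBL}.

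Section~\ref{sec:model} presents the model and the results. Section~\ref{sec:ex} contains examples, including the counterexample. The limit equation is derived in Section~\ref{sec:prelim} and its uniqueness is studied in Section~\ref{sec:unique}. Section~\ref{sec:size} estimates the exceptional sets.

\section{The model and the main results}
\label{sec:model}

\subsection{The birth-death process and its assumptions}

We keep the model of~\cite{source} and the numbering of its assumptions. There are $d\geq2$ species, of sizes $N^K=(N^K_1,\dots,N^K_d)$, and an environment $E^K\in\R^q$. Each individual of species $i$ gives birth at rate $b_i(E^K)$ and dies at rate $d_i(E^K)+K^{-1}\sum_jc_{ij}(E^K)N_j^K$. The environment solves $\dot E^K=F(N^K/K,E^K)/\log K$. See~\cite[Sec.~4.1]{source} for the construction. The following assumption is in force throughout.

\begin{hyp}\label{H1}
The functions $b_i\geq0$, $d_i\geq0$, $c_{ij}$ and $F$ are bounded and $C^1$ with bounded derivatives. Moreover $r_i:=b_i-d_i>0$ and $c_{ij}\geq\underline c>0$.
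\end{hyp}

Let $\uu_1,\dots,\uu_d$ be the canonical basis of $\R^d$, $\one=\sum_i\uu_i$, $|x|_1=\sum_i|x_i|$, and $\CC(e)=(c_{ij}(e))_{i,j}$. Let $\bar b,\bar c$ be upper bounds for the $b_i$ and $c_{ij}$. The letter $C$ denotes a constant which may change from line to line. We set
\begin{gather*}
g_i(x,e)=r_i(e)-\sum_jc_{ij}(e)x_j,\qquad n_i^\star(e)=\frac{r_i(e)}{c_{ii}(e)},\\
f_{j,i}(e)=g_j(n_i^\star(e)\uu_i,e),\qquad F_i(e)=F(n_i^\star(e)\uu_i,e).
\end{gather*}
Thus $f_{j,i}$ is the invasion fitness of $j$ when $i$ is resident. On the slow timescale, we consider
\[
X^K(t)=\frac{N^K(t\log K)}K,\qquad e^K(t)=E^K(t\log K),\qquad\beta_i^K(t)=\frac{\log(1+KX_i^K(t))}{\log K}.
\]
For a function $\varphi$ on $\R_+^d$, the process $\varphi(X^K(t))-\log K\int_0^t\mathcal A\varphi(X^K(s),e^K(s))ds$ is a local martingale, where
\[
\mathcal A\varphi(x,e)=K\sum_ix_i\Big[b_i(e)\big(\varphi(x+\tfrac{\uu_i}K)-\varphi(x)\big)+\big(b_i(e)-g_i(x,e)\big)\big(\varphi(x-\tfrac{\uu_i}K)-\varphi(x)\big)\Big].
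\]

A \emph{cycle} is a list of $m\geq2$ distinct species $i_1,\dots,i_m$, with $i_{m+1}=i_1$. The main theorem of~\cite{source} requires all three of the following conditions.

\begin{hyp}\label{H2}
For all $i\neq j$ and all $e$, $f_{j,i}(e)>0$ implies $f_{i,j}(e)<0$.
\end{hyp}
\begin{hyp}\label{H3}
No $f_{i,j}$ with $i\neq j$ vanishes identically on a nonempty open set.
\end{hyp}
\begin{hyp}\label{H4}
There is no pair of an environment $e$ and a cycle such that $f_{i_{k+1},i_k}(e)\geq0\geq f_{i_k,i_{k+1}}(e)$ for all $k$.
\end{hyp}

For $m=2$, Assumption~\ref{H4} says that $f_{i,j}$ and $f_{j,i}$ have no common zero. We replace Assumptions~\ref{H2}--\ref{H4} by a weighted form of Assumption~\ref{H2}.

\begin{hypW}
There are locally Lipschitz functions $w_i:\R^q\to(0,\infty)$ such that
\[
w_i\,f_{j,i}+w_j\,f_{i,j}\leq0\quad\text{on }\R^q,\qquad\text{for all }i\neq j.
\]
\end{hypW}

Assumption~W implies Assumption~\ref{H2}. It follows from Assumptions~\ref{H2} and~\ref{H4} (Proposition~\ref{prop:W}), and it implies neither Assumption~\ref{H3} nor Assumption~\ref{H4} (Section~\ref{sec:exW}).

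\subsection{Main results}

An \emph{initial condition} is a point $y=(\beta^0,e_0)\in(0,1]^d\times\R^q$ with $\max_i\beta_i^0=1$. A sequence of initial states \emph{approximates} $y$ if $(\beta^K(0),e^K(0))\to y$ in probability and $\P(m_0\leq|X^K(0)|_1\leq M_0)\to1$ for some constants $0<m_0<M_0$. This includes the initial states considered in~\cite{source}. We say that \emph{convergence holds at $y$} if there is a deterministic $(\beta,e)$ such that, for every approximating sequence, $(\beta^K,e^K)\to(\beta,e)$ in probability, locally uniformly on $[0,\infty)$.

We now describe the \emph{piecewise trajectory}. In the \emph{regime} $(I,i)$, with set of living species $I$ and resident $i\in I$, it satisfies
\begin{equation}\label{eq:regime}
\beta_i=1,\qquad\beta_j=0\ \ (j\notin I),\qquad\dot\beta_j=f_{j,i}(e)\ \ (j\in I\setminus\{i\}),\qquad\dot e=F_i(e).
\end{equation}
Let $\Omega_{I,i}=(0,1)^{I\setminus\{i\}}\times\R^q$. We fix a species $\ell$ and start from a point $y$ of $\Omega:=\Omega_{\{1,\dots,d\},\ell}$, a set of dimension
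\[
n:=d-1+q.
\]
An \emph{event} is the first time $s$ after the start of a regime at which $\beta_j(s)\in\{0,1\}$ for some $j\in I\setminus\{i\}$. It is \emph{admissible} if:
\begin{itemize}
\item[(a)] there is only one such $j$;
\item[(b)] the continuation of $\beta_j$ by~\eqref{eq:regime} lies outside $[0,1]$ at times $t>s$ arbitrarily close to $s$;
\item[(c)] $f_{i,j}(e(s))<0$ in the case $\beta_j(s)=1$.
\end{itemize}
The next regime is then $(I\setminus\{j\},i)$ if $\beta_j(s)=0$ (an \emph{extinction}) and $(I,j)$ if $\beta_j(s)=1$ (an \emph{invasion}). An admissible event is \emph{transversal} if $f_{j,i}(e(s))\neq0$.

The construction stops at the first non-admissible event, or at a finite accumulation time of events. Call this time $S^*(y)$, with $S^*(y)=\infty$ if neither occurs. Define $S(y)\leq S^*(y)$ in the same way, with ``transversal'' in place of ``admissible''. Under Assumption~\ref{H2}, condition (a) and $f_{j,i}(e(s))\neq0$ imply (b) and (c), so $S$ is the time at which the construction of~\cite[Thm.~2.2]{source} ends. We write $\ell(t)$ for the resident at time $t$.

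\begin{thm}\label{thm:main}
\begin{itemize}
\item[(i)] Let $y\in\Omega$ and $T<S^*(y)$. For every sequence approximating $y$, $(\beta^K,e^K)$ converges in probability to the piecewise trajectory, uniformly on $[0,T]$. Moreover $X^K$ converges in probability in $L^1([0,T])$ to $t\mapsto n^\star_{\ell(t)}(e(t))\uu_{\ell(t)}$, and $\P(X_j^K(T)=0)\to1$ if $\beta_j$ vanishes strictly before $T$.
\item[(ii)] Under Assumption~W, the set $\{S<\infty\}$ is a countable union of Lebesgue-null sets which are closed in $\Omega$. Hence convergence holds outside a set which is both null and meager.
\item[(iii)] Under Assumptions~\ref{H2} and~\ref{H4}, Assumption~W holds and $\{S^*<\infty\}$ is covered by countably many Lipschitz images of subsets of $\R^{n-1}$. Hence convergence holds outside a set of Hausdorff dimension at most $n-1$.
\item[(iv)] Under Assumption~\ref{H2} alone, for almost every $y\in\Omega$, either $S(y)=\infty$ or $S(y)$ is an accumulation time of transversal events.
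\end{itemize}
\end{thm}

Points (i) and (ii) contain~\cite[Thm.~2.1]{source}, and Assumption~\ref{H3} is never used. The bound $n-1$ is attained (Section~\ref{sec:exW}). The next result explains Assumption~W: cycles are allowed, provided that along them the former residents decline at least as fast as the invaders grow, in geometric mean.

\begin{prop}\label{prop:W}
Suppose that Assumption~\ref{H2} holds and that $f_{i,j}$ and $f_{j,i}$ have no common zero for $i\neq j$. Then Assumption~W holds if and only if, for every $e$ and every cycle with $f_{i_{k+1},i_k}(e)>0$ for all $k$,
\begin{equation}\label{eq:cycle}
\prod_kf_{i_{k+1},i_k}(e)\leq\prod_k|f_{i_k,i_{k+1}}(e)|.
\end{equation}
If $d=3$, this is also equivalent to $S=\infty$ almost everywhere in $\Omega$.
\end{prop}

Without Assumption~W, it is not only the piecewise description that can break down.

\begin{thm}\label{thm:counter}
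For $d=3$ and $q=1$, there are smooth parameters satisfying Assumptions~\ref{H1}, \ref{H2} and~\ref{H3}, a nonempty open set $\mathcal O\subset\Omega$ and a time $T<\infty$ with the following property. For every $y\in\mathcal O$ and every sequence approximating $y$, no subsequence of $(\beta^K)$ converges in probability, uniformly on $[0,T]$, to a deterministic function. The same holds for $d=2$, with parameters satisfying Assumptions~\ref{H1} and~\ref{H3}.
\end{thm}

In particular, Assumption~\ref{H4} cannot simply be deleted from~\cite[Thm.~2.1]{source}, whatever limit one proposes after the accumulation time.

\subsection{Strategy of proof and extension to coexistence}

All our results are deduced from one limit equation. In it, the densities are replaced by an invariant measure $\mu_t$ of the Lotka-Volterra system in the frozen environment $e(t)$.

\begin{dfn}\label{def:sol}
A \emph{solution} on $[0,T]$ from $y=(\beta^0,e_0)$ consists of continuous functions $\beta:[0,T]\to[0,1]^d$ and $e:[0,T]\to\R^q$, times $\tau_i\in[0,T]$, and a measurable family $(\mu_t)$ of probability measures carried by a set $\{x\in\R_+^d:\eta\leq|x|_1\leq R\}$ with $0<\eta<R$. Writing $\bar x(t)=\int x\,\mu_t(dx)$, we require, for all $i$ and $t$,
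\begin{gather}
\beta_i(t)=\beta_i^0+\int_0^{t\wedge\tau_i}g_i(\bar x(s),e(s))\,ds,\qquad\beta_i(\tau_i)=0\ \text{ if }\tau_i<T,\label{L1}\\
e(t)=e_0+\int_0^t\!\int F(x,e(s))\,\mu_s(dx)\,ds,\label{L2}
\end{gather}
and, for almost every $t$,
\begin{gather}
\bar x_i(t)\,(1-\beta_i(t))=0\quad\text{for all }i,\label{L3}\\
\int\sum_ix_i\,g_i(x,e(t))\,\partial_i\varphi(x)\,\mu_t(dx)=0\quad\text{for all }\varphi\in C^1(\R^d).\label{L4}
\end{gather}
\end{dfn}

Since $\bar x\neq0$, we have $\max_i\beta_i(t)=1$ for all $t$. Since a Lipschitz function has zero derivative almost everywhere on a level set,
\begin{equation}\label{eq:active}
g_i(\bar x(t),e(t))=0\quad\text{for almost every $t$ such that }\beta_i(t)=1.
\end{equation}
Before the first extinction, \eqref{L1} and~\eqref{L3} say that $\one-\beta$ is reflected in the orthant along the columns of $\CC(e)$.

Let $\tau_i^K$ be the first zero of $X_i^K$, and let $\Gamma^K(dt,dx)=dt\,\delta_{X^K(t)}(dx)$ on $[0,T]\times\R^d_+$. Measures carry the weak topology and paths the Skorokhod topology, for which convergence to a continuous limit is uniform.

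\begin{thm}\label{thm:limit}
For every initial condition $y$, every approximating sequence and every $T>0$, the laws of $(\beta^K,e^K,(\tau_i^K\wedge T)_i,\Gamma^K)$ are tight. Every limit in law is almost surely of the form $(\beta,e,(\tau_i)_i,dt\,\mu_t(dx))$ for a solution from $y$. In particular, if the solution is unique, the process converges to it in probability.
\end{thm}

Theorem~\ref{thm:main}(i) thus reduces to a deterministic uniqueness statement. For Point (ii), we show that under Assumption~W the piecewise flow compresses volume by a bounded factor, however many invasions occur. On the other hand, the states from which $S$ is reached within time $h$ have volume $O(h^2)$.

Theorem~\ref{thm:limit} also applies when species coexist.

\begin{hypP}
For each $e$, there is a diagonal matrix $\DD(e)$ with positive diagonal such that $\DD(e)\CC(e)$ is symmetric and positive definite.
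\end{hypP}

Given a solution, let $\hat\beta_i(t)=\beta_i^0+\int_0^tg_i(\bar x(s),e(s))ds$. We say that the solution \emph{grazes} if, for some $i$, the first zero of $\hat\beta_i$ lies in $(0,T)$ and is a local minimum.

\begin{thm}\label{thm:coex}
Suppose that Assumption~P holds.
\begin{itemize}
\item[(i)] Every solution has $\mu_t=\delta_{\bar x(t)}$ for almost every $t$. A solution which does not graze is the only solution from its initial condition, so the process converges to it.
\item[(ii)] Replace $F$ by $\lambda F$. For almost every $\lambda>0$, convergence holds at almost every $y\in\Omega$.
\end{itemize}
\end{thm}

\begin{rem}
We do not claim that Assumption~W is necessary for $S=\infty$ almost everywhere when $d\geq4$. Nor do we identify the limit law in Theorem~\ref{thm:counter}.
\end{rem}

\section{Examples}
\label{sec:ex}

\subsection{Strong competition, two species, and the dimension bound}
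\label{sec:exW}

A direct computation gives
\[
w_if_{j,i}+w_jf_{i,j}=r_j\Big(w_i-\frac{c_{ij}}{c_{jj}}w_j\Big)+r_i\Big(w_j-\frac{c_{ji}}{c_{ii}}w_i\Big).
\]
So Assumption~W holds, whatever the growth rates, as soon as $c_{ij}w_j\geq c_{jj}w_i$ for all $i,j$. Taking $w_i=1$, this covers the case $c_{ij}\geq c_{jj}$. It includes equal competition $c_{ij}=c$, for which $f_{j,i}=r_j-r_i$. There, Assumption~\ref{H4} fails as soon as two growth rates meet, and Assumption~\ref{H3} fails if they agree on an open set.

For $d=2$, the sign of $\det\CC$ decides which result applies. If $\det\CC\leq0$ everywhere, Assumption~W holds with $w_1=c_{12}$ and $w_2=c_{22}$. If $\det\CC>0$ everywhere, Assumption~P holds with $\DD=\mathrm{diag}(c_{21},c_{12})$. In the two-species example of Theorem~\ref{thm:counter}, the determinant changes sign.

To see that Theorem~\ref{thm:main}(iii) is optimal, take $d=3$, $\ell=1$, $F=0$, $r=(1,2,2)$, $c_{23}=c_{32}=2$, and all other $c_{ij}$ equal to $1$. Then $f_{2,1}=f_{3,1}=1$, $f_{1,2}=f_{1,3}=-1$ and $f_{2,3}=f_{3,2}=-2$, so Assumptions~\ref{H1}--\ref{H4} hold. Species 2 eliminates the others if $\beta_2^0>\beta_3^0$, and species 3 does so if $\beta_3^0>\beta_2^0$. By a diagonal argument, each point with $\beta_2^0=\beta_3^0$ has two approximating sequences with different limits. Convergence therefore fails on a set of dimension $n-1$.

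\subsection{Cyclic competition beyond the accumulation time}

Let $d\in\{2,3\}$, with indices taken modulo $d$, and let $r_i=r(e)$ and $c_{ii}=1$. If $d=3$, set $c_{i,i+1}=a(e)$, $c_{i+1,i}=a'(e)$ and $\omega=1-(a+a')/2$. If $d=2$, set $c_{12}=c_{21}=a(e)$ and $\omega=1-a$. Let $\sigma$ be the common row and column sum of $\CC$. Let $P$ be the orthogonal projection onto $\one^\perp$, and set
\[
Q(x)=|Px|^2,\qquad x^\star=\frac r\sigma\one,\qquad V(t)=\sum_i(1-\beta_i(t)).
\]
For $x\in\R_+^d$ we have $\langle x,\CC x\rangle=\sigma|x|_1^2/d+\omega Q(x)$. The next lemma is an averaged form of the classical Lyapunov computation for this model~\cite{ML,HS}.

\begin{lem}\label{lem:cyclic}
For every solution and almost every $t<\min_i\tau_i$,
\begin{equation}\label{eq:V}
r=\frac\sigma d|\bar x|_1+\omega\int\frac{Q(x)}{|x|_1}\mu_t(dx),\qquad\dot V=-d\,\omega\int\frac{Q(x)}{|x|_1}\mu_t(dx).
\end{equation}
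If $V=0$ on an interval where $\omega(e(t))\neq0$, then $\mu_t=\delta_{x^\star(e(t))}$ almost everywhere on it.
\end{lem}

\begin{proof}
The first identity is~\eqref{L4} with $\varphi(x)=\log\sum_ix_i$ near the support of $\mu_t$. The second follows, since $\dot V=-\sum_ig_i(\bar x,e)=\sigma|\bar x|_1-dr$.

If $\dot V=0$ and $\omega\neq0$, then $\mu_t$ is carried by the points $u\one$. The first identity gives $\int(r-\sigma u)\,d\mu_t=0$, and~\eqref{L4} with $\varphi=x_1$ gives $\int u(r-\sigma u)\,d\mu_t=0$. Hence $\int(r-\sigma u)^2d\mu_t=0$.
\end{proof}

\begin{prop}\label{prop:cyclic}
Let $d=3$ and $a'<1<a$. If $\omega\leq0$ everywhere, Assumption~W holds. If $\omega>0$ everywhere, convergence holds at every $y\in\Omega$ for which $S(y)$ is infinite or an accumulation time, hence almost everywhere. After an accumulation time, the limit satisfies $\beta=\one$ and $\dot e=F(x^\star(e),e)$.
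\end{prop}

\begin{proof}
We have $f_{i+1,i}=r(1-a')>0>r(1-a)=f_{i,i+1}$, and the sum of these fitnesses is $2r\omega$. This gives the first claim, with $w_i=1$.

Let $\omega>0$ and let $S$ be an accumulation time. Invasions follow the order $i\to i+1$, so $\beta(S)=\one$. Every solution follows the piecewise trajectory up to $S$ (Section~\ref{sec:uniqueW}). By Lemma~\ref{lem:cyclic}, $V$ then stays at $0$ and $\mu_t=\delta_{x^\star(e(t))}$. The solution is thus unique, and we conclude by Theorems~\ref{thm:limit} and~\ref{thm:main}(iv).
\end{proof}

The example of accumulation in~\cite[Sec.~6.3]{source} has $r=2$, $a=5/4$ and $a'=1/2$. Proposition~\ref{prop:cyclic} gives its limit for all times.

\subsection{A model with no deterministic limit: proof of Theorem~\ref{thm:counter}}

In the previous model take $q=1$, $F=1$, $b_i=1$, $d_i=0$, and $a'=1/2$ if $d=3$. Let $a$ be smooth, strictly increasing on $[120,121]$, and such that
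\[
\omega(e)=\tfrac18\quad\text{for }e\leq120,\qquad\omega(e)=-\tfrac14\quad\text{for }e\geq121.
\]
Thus $a$ goes from $5/4$ to $2$ if $d=3$, and from $7/8$ to $5/4$ if $d=2$. Assumptions~\ref{H1} and~\ref{H3} hold, and so does Assumption~\ref{H2} if $d=3$. Let
\[
\mathcal O=\Big\{y\in\Omega:\ \sum_i(1-\beta_i^0)<1,\ |e_0|<1\Big\},
\]
and fix a sequence approximating some $y\in\mathcal O$. We may assume that $|e^K(0)|<1$. The rates are then constant on the slow time intervals $[0,119]$ and $[122,\infty)$. On each of them we write $v(x)=(x_ig_i(x))_i$, so that $Dv(x^\star)=-\CC/\sigma$.

\medskip\noindent\emph{Step 1. The process approaches the equilibrium.}
Consider any solution on $[0,119]$. By~\eqref{eq:V}, $V$ is nonincreasing. It stays below $1$, so there is no extinction. Since $Q(x)\leq|x|_1^2$, \eqref{eq:V} also gives $1\leq(\sigma/d+\omega)|\bar x|_1\leq2|\bar x|_1$. When $V(t)>0$, one coordinate of $x$ vanishes $\mu_t$-almost surely, so $Q(x)\geq|x|_1^2/d^2$. Hence $\dot V\leq-\omega/(2d)\leq-1/48$ at such times.

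Therefore $V=0$ and $\mu_t=\delta_{x^\star}$ on $[48,119]$. By Theorem~\ref{thm:limit}, for each $\eps>0$, the first entrance time $\theta$ of $X^K$ in the ball $B(x^\star,\eps)$ satisfies $\P(\theta\leq49)\to1$.

\medskip\noindent\emph{Step 2. The law becomes symmetric.}
In the first phase, $\langle u,\CC u\rangle/\sigma\geq(\omega/\sigma)|u|^2\geq|u|^2/22$ for all $u\in\R^d$. Choose $\eps$ such that the closed ball $\bar B(x^\star,3\eps)$ lies in $(0,\infty)^d$ and, on this ball,
\[
\langle v(x)-v(\tilde x),x-\tilde x\rangle\leq-|x-\tilde x|^2/30.
\]
We work in the original timescale. Consider two copies $N,\tilde N$ of the chain with the rates of the first phase, started in $K\bar B(x^\star,\eps)$. We claim that their laws at time $60\log K+K^{-3/4}$ are at total variation distance $o(1)$, uniformly in the starting points.

Let $\psi$ be smooth and nondecreasing, equal to $0$ on $[0,\eps^2]$ and to $1$ on $[4\eps^2,\infty)$. The function $\psi(|x-x^\star|^2)$ has generator at most $C/K$. So each copy leaves $KB(x^\star,2\eps)$ before time $60\log K$ with probability $O(\log K/K)$.

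Couple the copies so that each transition is made jointly at the smaller of its two rates. Until one copy leaves this ball, the generator applied to $|N-\tilde N|^2$ is at most
\[
-\tfrac1{15}|N-\tilde N|^2+C|N-\tilde N|\leq-\tfrac1{30}|N-\tilde N|^2+C.
\]
Initially $|N-\tilde N|^2\leq CK^2$. Hence $|N-\tilde N|^2$ has bounded expectation at time $60\log K$, on the event that neither copy has left.

It remains to treat starting points $z,\tilde z\in KB(x^\star,2\eps)$ with $|z-\tilde z|\leq M$, for fixed $M$, during a time $K^{-3/4}$. Couple each copy with a random walk whose $2d$ jump rates are frozen at their values at $z$. The walk makes $O(K^{1/4})$ jumps on average, so the true and frozen rates differ by $O(K^{1/4})$ on average, and the coupling fails with probability $O(K^{-1/2})$. The coordinates of the increment of the walk are independent differences of Poisson variables with means of order $K^{1/4}$. Shifting this increment by $z-\tilde z$ changes its law by $O(MK^{-1/8})$ in total variation. Letting $K$ and then $M$ tend to infinity proves the claim.

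Let $\pi$ be the cyclic shift of coordinates. The process $\pi N^K$ has the same rates as $N^K$ in the same environment, and $\pi x^\star=x^\star$. Apply the claim at the slow time $\theta$ to the states $KX^K(\theta)$ and $K\pi X^K(\theta)$. By the strong Markov property, the laws of $\beta^K$ and $\pi\beta^K$ on $[110,\infty)$ are at total variation distance $o(1)$.

\medskip\noindent\emph{Step 3. A deterministic limit would stay at the equilibrium.}
Suppose that a subsequence of $(\beta^K)$ converges on $[0,T]$ to a deterministic $\beta$, where $T>122$. By Step 2, $\pi\beta=\beta$ on $[110,T]$. Since $\max_i\beta_i=1$, this gives $\beta=\one$ there. From now on $x^\star$ and $v$ refer to the second phase. By Theorem~\ref{thm:limit} and Lemma~\ref{lem:cyclic}, for every ball $B$ centered at $x^\star$,
\begin{equation}\label{eq:stay}
\int_{122}^T\one_{\{X^K(t)\notin B\}}\,dt\longrightarrow0\quad\text{in probability along the subsequence.}
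\end{equation}

\noindent\emph{Step 4. The noise drives the process away.}
Let $M\geq1$, $W(x)=Q(x)+M/K$ and $\varphi=\log W$. A jump $\pm\uu_i/K$ changes $Q$ by $\pm2(Px)_i/K+(1-1/d)/K^2$. The relative change $u$ of $W$ thus satisfies $|u|\leq(MK)^{-1/2}+(MK)^{-1}\leq1/2$ for large $K$. On any bounded set, the sum over the jumps of the rate times $u^2$ is at most
\begin{equation}\label{eq:bracket}
\frac{C\,(Q/K+K^{-3})}{W^2}\leq\frac{C\,(Q+K^{-2})}{MW}\leq C,
\end{equation}
with $C$ independent of $M$. Since $\log(1+u)\geq u-u^2$ and the total birth rate is $K|x|_1$,
\[
\mathcal A\varphi\geq\frac1W\Big[2\langle Px,Pv(x)\rangle+\frac{|x|_1}{2K}-\frac CM(Q+K^{-2})\Big].
\]

The field $Pv$ vanishes on the line $\R\one$. Hence $|\langle Px,Pv(x)\rangle|\leq CQ(x)$ on bounded sets, and
\[
\langle Px,Pv(x)\rangle=\big(|\omega|/\sigma+o(1)\big)Q(x)\quad\text{as }x\to x^\star.
\]
Choose a small ball $B$ around $x^\star$, and then $M$ large. We obtain $\kappa>0$, depending only on the rates, such that $\mathcal A\varphi\geq\kappa$ on $B$ for large $K$. Also $\mathcal A\varphi\geq-C$ on any bounded set.

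With probability tending to $1$, $X^K$ stays in a bounded set up to time $T$ (Lemma~\ref{lem:size}). There, $\varphi$ ranges over an interval of length $\log K+O(1)$. By~\eqref{eq:bracket}, the martingale part of $\varphi(X^K)$ has bracket $O(\log K)$. Divide the martingale decomposition on $[122,T]$ by $\log K$ and use~\eqref{eq:stay}. We get $\kappa(T-122)\leq1$, a contradiction for $T>122+1/\kappa$.\qed

\section{Preliminary results}
\label{sec:prelim}

\subsection{Bounds on the total population}

Fix $T$ and a sequence approximating $y$. Let $G^K$ be the event that $m_0\leq|X^K(0)|_1\leq M_0$ and $|e^K(0)-e_0|\leq1$. On $G^K$, the environment stays until time $T$ in a fixed ball, where all $r_i$ exceed some $\underline r>0$. Choose $\eta,R>0$ with $2\eta\leq\min(m_0,\underline r/\bar c)$ and $R/2\geq\max(M_0,\bar b/\underline c)$. Let $\zeta$ be the first time at which $|X^K|_1\notin(\eta,R)$, with $\zeta=0$ outside $G^K$.

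\begin{lem}\label{lem:size}
We have $\P(\zeta\leq T)\to0$.
\end{lem}

\begin{proof}
The drift $\sum_ix_ig_i$ of $|x|_1$ is nonnegative when $|x|_1\leq2\eta$ and nonpositive when $|x|_1\geq R/2$. Take a smooth $\psi:\R_+\to[0,1]$ equal to $0$ on $[2\eta,R/2]$, equal to $1$ outside $(\eta,R)$, and monotone on the two remaining intervals. By Taylor's formula, $\psi(|x|_1)$ has generator at most $C/K$ before $\zeta\wedge T$. Hence $\P(G^K\cap\{\zeta\leq T\})\leq CT\log K/K$.
\end{proof}

\subsection{The exponents up to extinction}

\begin{lem}\label{lem:log}
For each $i$, in probability,
\[
\sup_{t\leq T}\Big|\beta_i^K(t)-\beta_i^K(0)-\int_0^{t\wedge\tau_i^K}g_i(X^K(s),e^K(s))\,ds\Big|\longrightarrow0.
\]
\end{lem}

\begin{proof}
We work before $\zeta\wedge T$ and write $k_s=KX_i^K(s)$. The individual death rate is then bounded, and at least $\underline c\eta$. For $k\geq1$ we have $k[\log(1+k\pm1)-\log(1+k)]=\pm1+O(1/k)$. So the drift of $\beta_i^K$ is $(g_i+O(1/k_s))\one_{\{k_s\geq1\}}$, and its martingale part has bracket $O(1/\log K)$. By Doob's inequality, it suffices to show that
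\begin{equation}\label{eq:small}
\E\int_0^{\zeta\wedge T}\frac{\one_{\{k_s\geq1\}}}{k_s}\,ds\longrightarrow0.
\end{equation}

Choose $\gamma\in(0,1)$ with $\gamma\bar b\leq\underline c\eta/2$. The generator applied to the bounded function $1-\gamma^k$ is at most $-(1-\gamma)(\underline c\eta/2)\,k\gamma^{k-1}$. Therefore $\E\int_0^{\zeta\wedge T}k_s\gamma^{k_s-1}ds\leq C/\log K$. For each $p\geq1$ there is $C_p$ such that $1/k\leq1/p+C_pk\gamma^{k-1}$ for all $k\geq1$. This proves~\eqref{eq:small}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

On $\{\zeta>T\}$, the measure $\Gamma^K$ is carried by a fixed compact set. The function $e^K$ and the integrals in Lemma~\ref{lem:log} are uniformly Lipschitz on this event. Tightness follows.

For a polynomial $\varphi$ we have $\mathcal A\varphi=\sum_ix_ig_i\partial_i\varphi+O(1/K)$ on bounded sets, and the martingale part of $\varphi(X^K)$ has bracket $O(\log K/K)$ before $\zeta\wedge T$. Dividing the martingale decomposition by $\log K$ gives
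\begin{equation}\label{eq:avg}
\sup_{t\leq T}\Big|\int_0^t\sum_iX_i^K\,g_i(X^K,e^K)\,\partial_i\varphi(X^K)\,ds\Big|\longrightarrow0\quad\text{in probability.}
\end{equation}

Take a subsequence converging in law. By Skorokhod's representation theorem, we may assume that it converges almost surely, with $\zeta>T$ eventually. We may also assume that the errors in Lemma~\ref{lem:log} and in~\eqref{eq:avg} tend to $0$ almost surely, for all polynomials with rational coefficients. The limit of $\Gamma^K$ has Lebesgue time marginal, so it can be written $dt\,\mu_t(dx)$. The limit $\beta$ takes values in $[0,1]^d$, because $|X^K|_1\leq R$.

Lemma~\ref{lem:log} and the equation for $e^K$ give~\eqref{L1} and~\eqref{L2}; here we use that $g_i$ is affine in $x$ and that $\beta_i^K(\tau_i^K)=0$. If $\beta_i(t)<1$, then $X_i^K\to0$ uniformly near $t$, which gives~\eqref{L3}. Finally, \eqref{eq:avg} gives~\eqref{L4} for almost every $t$ and all rational polynomials, hence for all $C^1$ functions by density.\qed

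\subsection{The density of a dominant species}

\begin{lem}\label{lem:dom}
For every solution there is a constant $C$ such that, for all $i$ and almost every $t$,
\[
\int\big|x-n_i^\star(e(t))\uu_i\big|_1\,\mu_t(dx)\leq C\sum_{j\neq i}\bar x_j(t).
\]
In particular, $\mu_t$ is the Dirac mass at $n_i^\star(e(t))\uu_i$ for almost every $t$ at which $\beta_i$ is the only exponent equal to $1$.
\end{lem}

\begin{proof}
Let $\psi$ be continuous with compact support in $(0,\infty)$. Applying~\eqref{L4} to $\varphi(x)=\int_0^{x_i}\psi(u)u^{-1}du$ gives $\int\psi(x_i)g_i\,d\mu_t=0$. By bounded convergence, this extends to $\psi(u)=\mathrm{sign}(n_i^\star-u)\one_{\{u>0\}}$. Since $g_i=c_{ii}(n_i^\star-x_i)-\sum_{j\neq i}c_{ij}x_j$, we get
\[
\underline c\int_{\{x_i>0\}}|x_i-n_i^\star|\,d\mu_t\leq\bar c\sum_{j\neq i}\bar x_j.
\]
On $\{x_i=0\}$ we have $\sum_{j\neq i}x_j\geq\eta$, so $|x_i-n_i^\star|\leq C\sum_{j\neq i}x_j$ there.
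\end{proof}

\section{Uniqueness for the limit equation}
\label{sec:unique}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
\label{sec:uniqueW}

Let $T<S^*(y)$ and consider any solution on $[0,T]$. We show that it follows the piecewise trajectory, with the same extinction times. By Lemma~\ref{lem:dom}, $\mu_t$ is then the Dirac mass at $n^\star_{\ell(t)}(e(t))\uu_{\ell(t)}$, and all the claims follow from Theorem~\ref{thm:limit}.

There are finitely many events before $T$. As long as only one exponent equals $1$, Lemma~\ref{lem:dom} shows that the solution obeys~\eqref{eq:regime} for the species with $\tau_j>t$. So it is enough to cross one admissible event $s<T$, in a regime $(I,i)$.

Suppose that $\beta_j(s)=0$. Then $\tau_j\geq s$, and $i$ remains the only dominant species near $s$. If we had $\tau_j>s$, condition (b) would make $\beta_j$ negative. So $\tau_j=s$.

Suppose now that $\beta_j(s)=1$. Take $h>0$ so small that, on $[s,s+h]$, we have $\beta_i,\beta_j>0$, all other exponents are below $1$, and $f_{i,j}(e)<0$. Wherever $\beta_i<1$, species $j$ is the only dominant one, so $\dot\beta_i=f_{i,j}(e)<0$. Hence there is $s'\in[s,s+h]$ such that $\beta_i=1$ on $[s,s']$ and $\beta_i<1$ on $(s',s+h]$. We must show that $s'=s$, so assume $s'>s$.

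By~\eqref{L3} and~\eqref{eq:active}, for almost every $t\in[s,s']$, the point $\bar x$ lies on the segment joining $n_i^\star\uu_i$ to $(r_i/c_{ij})\uu_j$. Evaluating the affine function $g_j$ at the two endpoints gives
\begin{equation}\label{eq:segment}
\dot\beta_j=(1-p)\,f_{j,i}(e)+p\,\frac{c_{jj}}{c_{ij}}\,|f_{i,j}(e)|,\qquad p=\frac{c_{ij}\bar x_j}{r_i}\in[0,1].
\end{equation}
We have $f_{j,i}(e(s))\geq0$, because $\beta_j$ reached $1$ from below. If $f_{j,i}(e(s))>0$, then $\dot\beta_j>0$ just after $s$, which contradicts $\beta_j\leq1$.

If $f_{j,i}(e(s))=0$, then~\eqref{eq:segment} gives $\dot\beta_j\geq f_{j,i}(e)+\kappa\bar x_j$ just after $s$, for some $\kappa>0$. Let $(\tilde\beta,\tilde e)$ be the continuation by~\eqref{eq:regime} in the regime $(I,i)$, and let $Y(t)=\int_s^t\bar x_j$. Lemma~\ref{lem:dom} and Gr\"onwall's lemma give $|e(t)-\tilde e(t)|\leq CY(t)$. Since $Y$ is nondecreasing, for all $t>s$ close enough to $s$,
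\[
1\geq\beta_j(t)\geq\tilde\beta_j(t)+\big(\kappa-C(t-s)\big)Y(t)\geq\tilde\beta_j(t).
\]
This contradicts condition (b). So $s'=s$, and the solution continues in the regime $(I,j)$.\qed

\subsection{Proof of Theorem~\ref{thm:coex}}

We use the following theorem of Desch and Turi~\cite{DT}; see also~\cite{KV}. Normal reflection in a convex polyhedron of a Euclidean space, also called the stop operator, is Lipschitz continuous in $W^{1,1}$. We apply it to an orthant, with the scalar product defined by $B^{-1}$ for a symmetric positive definite matrix $B$. It then reads as follows.

\begin{quote}
There is $L=L(B)$ with the following property. Let $z,\tilde z$ be absolutely continuous with values in the orthant, with $z(s)=\tilde z(s)$. Suppose that $\dot z=Bx-u$, $x\geq0$ and $\langle x,z\rangle=0$ almost everywhere, with $x,u$ integrable, and likewise for $\tilde z,\tilde x,\tilde u$. Then $\int_s^t|x-\tilde x|\leq L\int_s^t|u-\tilde u|$.
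\end{quote}

\begin{lem}\label{lem:refl}
Suppose that Assumption~P holds and let $A\subset\{1,\dots,d\}$. Given $((z_i)_{i\in A},e)$ at the initial time, the system
\begin{equation}\label{eq:refl}
\begin{gathered}
\dot z_i=-g_i(x,e),\quad z_i\geq0,\quad x_i\geq0,\quad x_iz_i=0\quad(i\in A),\\
x_i=0\quad(i\notin A),\qquad\dot e=F(x,e)
\end{gathered}
\end{equation}
has at most one solution with $x$ bounded, on any compact interval.
\end{lem}

\begin{proof}
It suffices to show that two solutions which agree at time $s$ agree on some interval $[s,s+h]$. Restrict all vectors and matrices to $A$, and put $\CC_0=\CC(e(s))$ and $\DD_0=\DD(e(s))$. Then
\[
\frac d{dt}(\DD_0z)=\DD_0\CC_0\,x-u,\qquad u=\DD_0\big[r(e)-(\CC(e)-\CC_0)x\big],
\]
and $\DD_0\CC_0$ is symmetric positive definite.

Let $\xi=\int_s^{s+h}|x-\tilde x|$. Gr\"onwall's lemma gives $|e-\tilde e|\leq C\xi$ on $[s,s+h]$. Since $|\CC(e)-\CC_0|\leq Ch$ there, we obtain $\int_s^{s+h}|u-\tilde u|\leq Ch\xi$. The theorem above yields $\xi\leq LCh\xi$, so $\xi=0$ for small $h$.
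\end{proof}

\noindent\emph{Proof of (i).}
For almost every $t$ and each $i$, we have $\int x_ig_i(x,e)\,d\mu_t=0$ by~\eqref{L4}. We also have $\bar x_ig_i(\bar x,e)=0$ by~\eqref{L3} and~\eqref{eq:active}. Subtract, multiply by $\DD_{ii}$ and sum over $i$:
\[
\int\big\langle x-\bar x,\DD\CC(x-\bar x)\big\rangle\,\mu_t(dx)=0.
\]
Hence $\mu_t=\delta_{\bar x(t)}$.

Take a solution which does not graze, and any other solution from $y$. Let $s$ be the largest time up to which their densities $\bar x$ agree almost everywhere. Then $e$ and $\hat\beta$ agree on $[0,s]$. If the first zero of $\hat\beta_i$ occurs before $s$, then $\hat\beta_i$ takes negative values at times arbitrarily soon after it. This zero is therefore $\tau_i$ for both solutions. So the exponents agree on $[0,s]$.

If $s<T$, both solutions satisfy~\eqref{eq:refl} just after $s$, with $A=\{i:\beta_i(s)=1\}$ and $z=\one-\beta$. Lemma~\ref{lem:refl} then contradicts the definition of $s$.

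\medskip\noindent\emph{Proof of (ii).}
Fix $z^0\in\R_+^d$ and $e_0$. For $\lambda>\max_iz_i^0$, consider a solution for the field $\lambda F$ from $(\one-z^0/\lambda,e_0)$, and set
\[
z(t)=\lambda\big(\one-\hat\beta(t/\lambda)\big),\qquad x(t)=\bar x(t/\lambda),\qquad\check e(t)=e(t/\lambda).
\]
If $\tau_i<T$, choose a rational $s_i<\lambda\tau_i$ such that $z_i>0$ on $[s_i,\lambda\tau_i]$. Otherwise put $s_i=\infty$. Then $(z,x,\check e)$ solves~\eqref{eq:refl}, with the field $F$ and with $A=\{i:s_i>t\}$, which is piecewise constant. Moreover $\dot z_i=-g_i(x,\check e)$ for all $i$.

These equations do not involve $\lambda$. By Lemma~\ref{lem:refl}, $z$ is determined by $(s_i)_i$, up to the length of its time interval. So all the functions $z_i$ are restrictions of countably many functions, which do not depend on $\lambda$ or $T$. If the solution grazes, $\lambda$ is the value of one of these functions at a local maximum. A real function has at most countably many such values. Hence, for fixed $(z^0,e_0)$, only countably many $\lambda$ admit a grazing solution.

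The set of pairs $(\lambda,y)\in(0,\infty)\times\Omega$ which admit a grazing solution for some integer $T$ is a projection of a Borel subset of a Polish space, so it is Lebesgue measurable. By Fubini's theorem in the coordinates $(\lambda,z^0,e_0)$, it is null. Fubini's theorem in the coordinates $(\lambda,y)$ and Point (i) finish the proof.\qed

\section{The size of the exceptional set}
\label{sec:size}

Assumption~\ref{H2} holds throughout this section.

\subsection{A volume estimate: proof of Theorem~\ref{thm:main}(ii) and (iv)}

To make the flow injective, we record the extinction times. If species $j$ dies at time $s$, we set $\beta_j(t)=s-t$ for $t\geq s$, instead of $0$. This does not affect the other coordinates. The state then lives in the union of the faces $\{\beta:\beta_i=1,\ \max_j\beta_j\leq1\}\times\R^q$, each equipped with $n$-dimensional Lebesgue measure. All exponents are $\Lambda$-Lipschitz in time, where $\Lambda=\max(1,\max_{i,j}\|f_{i,j}\|_\infty)$.

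Let $U_t$ be the set of $y\in\Omega$ such that $t<S(y)$ and $t$ is not an event. For $y\in U_t$, let $\Phi_t(y)$ be the state at time $t$.

\begin{lem}\label{lem:jac}
The set $U_t$ is open, and $\Phi_t$ is $C^1$ and injective on it. The absolute value of its Jacobian determinant is
\begin{equation}\label{eq:jac}
J_t=\exp\Big(\int_0^t\mathrm{div}F_{\ell(s)}(e(s))\,ds\Big)\prod_{\text{invasions}}\frac{|f_{i,j}|}{f_{j,i}}\prod_{\text{extinctions}}\frac1{|f_{j,i}|}.
\end{equation}
The products run over the events before $t$. In each factor, $i$ is the resident before the event, $j$ is the species causing it, and the fitnesses are evaluated at the event.

Under Assumption~W, $J_t(y)$ is bounded below by a positive constant when $t$ and $e_0$ stay bounded.
\end{lem}

\begin{proof}
By the implicit function theorem, transversal events persist under perturbation of $y$ and their times are $C^1$. This gives openness and regularity.

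The state at a time $s>0$ determines the regime just before $s$. The living species are those with $\beta_j(s)\geq0$. The resident is the only species with exponent $1$, unless two species $i,j$ have exponent $1$. In that case it is the species $i$ for which $f_{j,i}(e(s))>0$, which is unique by Assumption~\ref{H2}. Trajectories are therefore determined backward in time, and $\Phi_t$ is injective.

Between events, the vector field has divergence $\mathrm{div}F_i(e)$. At an invasion, use $u=\beta_j-\beta_i$, the other exponents and $e$ as coordinates on both faces. These coordinates preserve volume. The trajectory crosses $\{u=0\}$, where the field changes from $\mathcal V^-$ to $\mathcal V^+$, with $u$-components $\mathcal V_u^-=f_{j,i}$ and $\mathcal V_u^+=|f_{i,j}|$. Differentiating the crossing time shows that the differential of the flow is multiplied by
\[
\mathrm{Id}+(\mathcal V^+-\mathcal V^-)(\nabla u)^{\top}/\mathcal V_u^-,
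\]
whose determinant is $\mathcal V_u^+/\mathcal V_u^-$. At an extinction, the same computation applies with $u=-\beta_j$ and speeds $|f_{j,i}|$ and $1$. This proves~\eqref{eq:jac}.

Under Assumption~W, consider the quantity $J_t\,w_{\ell(t)}(e(t))$. At an invasion, it is multiplied by $w_j|f_{i,j}|/(w_if_{j,i})\geq1$. At each of the at most $d-1$ extinctions, it is multiplied by at least $1/\Lambda$. Between events, its logarithm is Lipschitz in time, with a uniform constant, because $e$ stays in a fixed compact set. The lower bound follows.
\end{proof}

\begin{lem}\label{lem:h2}
Fix $m\geq1$. For each $h<1/\Lambda$, there is a Borel set $\mathcal N_h$ of states, of measure at most $C_mh^2$, with the following property. If $y\in U_t$, $|e_0|\leq m$ and $S(y)\leq\min(t+h,m)$, then $\Phi_t(y)\in\mathcal N_h$.
\end{lem}

\begin{proof}
The states $\Phi_t(y)$ in question lie in a bounded set depending only on $m$. Let $i$ be the resident at time $t$. Let $A$ be the set of species whose exponent takes a value in $\{0,1\}$ during $[t,S]$. It contains $i$ and at least one other species.

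If $|A|\geq3$, two exponents other than $\beta_i$ are within $\Lambda h$ of $\{0,1\}$ at time $t$. The states of our bounded set with this property have measure $O(h^2)$.

Now let $A=\{i,j\}$, and let $s_1\leq S$ be the first event after $t$. We claim that $f_{j,i}(e(\cdot))$ vanishes somewhere in $[t,S]$. If $s_1=S$, the event is not transversal, so $f_{j,i}(e(S))=0$. If $s_1<S$, there is a next event $s_2\leq S$. Since $A=\{i,j\}$ and $\Lambda h<1$, the event $s_1$ is an invasion by $j$, and $\beta_i$ returns to $1$ at $s_2$. Then $f_{i,j}(e(s_2))\geq0$, and Assumption~\ref{H2} gives
\[
f_{j,i}(e(s_2))\leq0<f_{j,i}(e(s_1)).
\]
This proves the claim. Hence $|f_{j,i}(e(\cdot))|\leq Ch$ on $[t,S]$, and $\beta_j(t)$ is within $Ch^2$ of $\beta_j(s_1)\in\{0,1\}$. These states also have measure $O(h^2)$.
\end{proof}

Let $D_m$ be the set of $y\in\Omega$ such that $|e_0|\leq m$, $S(y)\leq m$, and $J_t(y)\geq1/m$ whenever $y\in U_t$. We show that $D_m$ is null.

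For each $k$, the time of the $k$-th transversal event is a measurable function of $y$, so at most countably many of its level sets have positive measure. We can therefore choose $h$ arbitrarily small such that, for almost every $y$, no multiple of $h$ is an event before $S(y)$. For $t\in\{0,h,2h,\dots\}$, Lemmas~\ref{lem:jac} and~\ref{lem:h2} and the change of variables formula give
\[
\mathrm{Leb}\big(D_m\cap\{t<S\leq t+h\}\big)\leq\mathrm{Leb}\big\{y\in U_t:J_t(y)\geq1/m,\ \Phi_t(y)\in\mathcal N_h\big\}\leq mC_mh^2.
\]
Summing over $O(1/h)$ values of $t$ and letting $h\to0$ shows that $D_m$ is null.

If $S(y)<\infty$ is preceded by finitely many events, then $y\in\bigcup_mD_m$ by~\eqref{eq:jac}. This proves (iv). Under Assumption~W, Lemma~\ref{lem:jac} gives $\{S<\infty\}=\bigcup_mD_m$, so this set is null. Finally, $\{S>m\}=\bigcup_{t>m}U_t$ is open. Each set $\{S\leq m\}$ is thus closed in $\Omega$ and null, hence nowhere dense. This proves (ii).\qed

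\subsection{Cycles and weights: proof of Proposition~\ref{prop:W}}

Under Assumption~W, multiplying the inequalities $w_if_{j,i}\leq w_j|f_{i,j}|$ along a cycle gives~\eqref{eq:cycle}.

Conversely, assume~\eqref{eq:cycle}. Set $\alpha_{ij}=f_{j,i}/|f_{i,j}|$ where $f_{j,i}>0$, and $\alpha_{ij}=0$ elsewhere. By Assumption~\ref{H2} and the absence of common zeros, $f_{j,i}\geq0$ implies $f_{i,j}<0$. So $\alpha_{ij}$ is locally Lipschitz.

Let $w_j$ be the largest product of the $\alpha$'s along a path ending at $j$, the empty path having product $1$. By~\eqref{eq:cycle}, removing a cycle from a path does not decrease its product. The maximum can therefore be taken over the finitely many simple paths, and $w_j\geq1$ is locally Lipschitz. By construction $w_j\geq w_i\alpha_{ij}$, which is the inequality of Assumption~W when $f_{j,i}>0$. The case $f_{i,j}>0$ is symmetric, and the inequality is trivial when both fitnesses are nonpositive.

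Let $d=3$. By Theorem~\ref{thm:main}(ii), Assumption~W implies $S=\infty$ almost everywhere. Suppose instead that~\eqref{eq:cycle} fails at some $e^\star$. By Assumption~\ref{H2} the cycle has length $3$, say $1\to2\to3\to1$. Put
\[
\rho^3=\prod_i\frac{|f_{i-1,i}(e^\star)|}{f_{i+1,i}(e^\star)}<1.
\]
There are $p_1,p_2,p_3>0$ such that $\rho\,p_{i+1}f_{i+1,i}(e^\star)=p_{i-1}|f_{i-1,i}(e^\star)|$ for all $i$. The nonnegative function $V=\sum_ip_i(1-\beta_i)$ then satisfies $\dot V\leq-\kappa<0$, whoever is resident, as long as all species are alive and $e$ is near $e^\star$. If $V(0)$ and $|e_0-e^\star|$ are small, these two conditions persist until time $\min(S,V(0)/\kappa)$. Hence $S\leq V(0)/\kappa$ on a nonempty open subset of $\Omega$.\qed

\subsection{The dimension bound: proof of Theorem~\ref{thm:main}(iii)}

Under Assumptions~\ref{H2} and~\ref{H4}, there are no common zeros and condition~\eqref{eq:cycle} is vacuous. So Assumption~W holds by Proposition~\ref{prop:W}.

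Events cannot accumulate, by the argument of~\cite[Sec.~6.3]{source}. Indeed, the invasions $i\to j$ occurring infinitely often before an accumulation time $s$ would contain a cycle. By continuity, $f_{j,i}(e(s))\geq0\geq f_{i,j}(e(s))$ along this cycle, contrary to Assumption~\ref{H4}.

Call a subset of $\R^p$ \emph{thin} if it is covered by countably many Lipschitz images of subsets of $\R^{p-1}$. The image of a thin set under a $C^1$ map from an open subset of $\R^p$ to $\R^p$ is thin. The product of $\R$ with a thin set is also thin.

Let $B_k(I,i)$ be the set of starting points in $\Omega_{I,i}$ whose first $k-1$ events are admissible and whose $k$-th event is not. We prove by induction on $k$ that all these sets are thin. Let $\Psi^{I,i}_t$ be the flow of~\eqref{eq:regime}, defined for all $t\in\R$ on $\R^{I\setminus\{i\}}\times\R^q$. It is $C^1$ jointly in time and space. Let $\phi^i_t$ be the flow of $F_i$.

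\medskip\noindent\emph{The case $k=1$.}
Condition (c) never fails. Indeed $f_{j,i}\geq0$ when $\beta_j$ reaches $1$, and this implies $f_{i,j}<0$, as in the previous subsection.

If (a) fails, the starting point is $\Psi^{I,i}_{-t}(y')$ for some $t$, where two exponents of $y'$ belong to $\{0,1\}$. Such points form a thin set.

If (b) fails, the continuation of $\beta_j$ stays in $[0,1]$ up to a rational time $t'$ after the event, and touches $0$ or $1$. Hence
\[
\beta_j^0=1-\max_{t\leq t'}\int_0^tf_{j,i}(\phi^i_s(e_0))\,ds\qquad\text{or}\qquad\beta_j^0=-\min_{t\leq t'}\int_0^tf_{j,i}(\phi^i_s(e_0))\,ds.
\]
The right-hand sides are Lipschitz in $e_0$, so these points lie on countably many Lipschitz graphs.

\medskip\noindent\emph{The induction step.}
Let $y\in B_{k+1}(I,i)$, with first two events $t_1<t_2$. If $t_1$ is the extinction of $j$, then $y=\Psi^{I,i}_{-t_1}(0,y')$, where $0$ is the $j$-th exponent and $y'\in B_k(I\setminus\{j\},i)$. These points lie in a $C^1$ image of $\R\times B_k(I\setminus\{j\},i)$, which is thin.

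If $t_1$ is an invasion by $j$, choose a rational $t\in(t_1,t_2)$. The state $y'$ at time $t$ belongs to $B_k(I,j)$. Run the flow $\Psi^{I,j}$ backward from $y'$. The exponent $\beta_i$ first reaches $1$ after a time $h(y')=t-t_1$, and it does so with nonzero speed by (c). The points $y'$ whose backward orbit first reaches $\{\beta_i=1\}$ with nonzero speed form an open set, on which $h$ is $C^1$. Identifying the two faces along $\{\beta_i=\beta_j=1\}$, we have
\[
y=\Psi^{I,i}_{h(y')-t}\Big(\Psi^{I,j}_{-h(y')}(y')\Big).
\]
So $y$ lies in one of countably many $C^1$ images of subsets of the thin sets $B_k(I,j)$.

Thus $\{S^*<\infty\}=\bigcup_kB_k(\{1,\dots,d\},\ell)$ is thin, which completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
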